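\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\ex}{\mathrm{E}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rep}{rep}

\title{List-Recoverability of Reed--Solomon Codes via Collision Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Li, Shangguan, Tamo, and Wootters proved that there are Reed--Solomon (RS) codes of rate $\Omega\big(\frac{\eps}{\sqrt{\ell}(\log(1/\eps)+1)}\big)$ that are $(1-\eps,\ell,O(\ell/\eps))$-list-recoverable. Their proof passes through intersection matrices, the Nash-Williams--Tutte theorem, and a multi-scale sampling argument. This paper gives a short, self-contained proof that needs only a union bound, a birthday estimate, and a telescoping sum. It recovers the detailed form of their theorem in every parameter regime, and it lowers the field size from exponential in the block length $n$ to $O((n\ell/\eps)^2)$.
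\end{abstract}

\section{Introduction}

Let $\cP$ be the set of polynomials of degree less than $k$ over the finite field $\F_q$. A vector $\alpha\in\F_q^n$ with distinct entries, where $n>k$, defines the \emph{Reed--Solomon code}
\[
\RS_k(\alpha)=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\cP\},
\]
whose \emph{rate} is $k/n$. We study how many of its codewords can be consistent with a short list of candidate symbols in each coordinate.

\paragraph{List-Recoverability of RS Codes.}
A code in $\F_q^n$ is \emph{$(1-\eps,\ell,L)$-list-recoverable} if, for all lists $S_1,\dots,S_n\subseteq\F_q$ of size at most $\ell$, at most $L$ codewords $c$ satisfy $c_j\in S_j$ for $\eps n$ or more indices $j$. The case $\ell=1$ is \emph{list-decoding}. The Johnson bound \cite{GS01} gives short output lists for every RS code up to rate about $\eps^2/\ell$, and some RS codes do no better in their dependence on $\ell$ \cite{GR06}. Guo, Li, Shangguan, Tamo, and Wootters \cite{GLSTW} showed that random evaluation points from an exponentially large field allow rate $\Omega\big(\frac{\eps}{\sqrt{\ell}(\log(1/\eps)+1)}\big)$, with $L=O(\ell/\eps)$.

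\paragraph{Motivating question.}
For $\ell=1$, Ferber, Kwan, and Sauermann \cite{FKS22} soon replaced the algebra of \cite{GLSTW} by a counting argument. The counting arguments known for general $\ell$ either have rate of order $1/\ell$ \cite{GST23}, or restrict the radius and lose a factor $\log q$ in the rate \cite{LP20}. We ask whether the whole theorem of \cite{GLSTW} can be proved by counting, and we show that it can.

\subsection{Contributions}

\paragraph{A short proof of list-recovery beyond the Johnson bound.}
We prove the main theorem of \cite{GLSTW} (Theorem~1.2 there) in the following form. Throughout, $\log$ is to base $2$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, let $\ell$ be a positive integer, and let $n\ge 48\sqrt{\ell}(\log(1/\eps)+1)/\eps$. Over every finite field of size $q>18(n\ell/\eps)^2$ there is an RS code of length $n$ and rate at least
\[
\frac{\eps}{96\sqrt{\ell}\,(\log(1/\eps)+1)}
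\]
that is $(1-\eps,\ell,\lfloor 2\ell/\eps\rfloor)$-list-recoverable.
\end{theorem}

Setting $\ell=1$ gives the list-decoding result \cite[Theorem~1.1]{GLSTW}. The detailed version \cite[Theorem~5.1]{GLSTW}, which concerns random evaluation points and lets $L+1$ approach $\ell/\eps$, is contained in Theorem~\ref{thm:detailed} below.

The proof does not rely on any result of the papers we cite. All it uses about $\cP$ is that $|\cP|=q^k$ and that two distinct members agree at fewer than $k$ points.

\paragraph{Quantitative gains.}
The field size becomes polynomial (see Table~\ref{tab:compare}), the constants are explicit, and one logarithmic term disappears from the detailed rate bound. The proof also bounds the \emph{average} agreement of $L+1$ codewords with the lists, so it gives average-radius list-recovery.

\begin{table}[ht]
\centering
\caption{List-recovery of random RS codes at rates proportional to $1/\sqrt{\ell}$. Constant factors in the list size and rate are suppressed.}\label{tab:compare}
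\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|c|}
\hline
 & Radius & List size $L$ & Rate & Field size\\
\hline\hline
\cite{LP20} & constant, below $1-1/\sqrt2$ & $\ell$ & $\frac{1}{\sqrt{\ell}\log q}$ & $\mathrm{poly}(n,\ell)$\\
\hline
\cite{GLSTW} & $1-\eps$ & $\ell/\eps$ & $\frac{\eps}{\sqrt{\ell}(\log(1/\eps)+1)}$ & $2^{O(L+n\log L)}$\\
\hline
Theorem~\ref{thm:main} & $1-\eps$ & $\ell/\eps$ & $\frac{\eps}{\sqrt{\ell}(\log(1/\eps)+1)}$ & $O(n^2L^2)$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Counting arguments.}
The closest earlier argument is that of Lund and Potukuchi \cite{LP20}, and we take two ideas from it. The first is to witness a failure of list-recovery by a small set of codewords that collide in many coordinates, and to take a union bound over such sets. The second is to find that set by choosing disjoint colliding pairs and sampling with probability about $1/\sqrt{\ell}$. Our union bound gains a factor of nearly $q$ from each collision, as the counting in \cite{FKS22} does, whereas the tail bound in \cite{LP20} gains a constant factor. This removes the $\log q$ from the rate. The step we add is the telescoping argument of Section~\ref{sec:lemma-proof}, which removes the restriction on the radius.

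\paragraph{Perfect hashing and tree packings.}
The proof in \cite{GLSTW} also rests on a bound on collisions, derived from tree packings and the intersection matrices of \cite{ST20}. Their Theorem~1.3 states that, for suitable evaluation points in a very large field, any $s$ codewords collide in fewer than $k(s-1)$ coordinates. We do not reprove that sharp bound. The weaker bound $2ks$ is enough for list-recovery, and it is much easier to obtain.

\paragraph{Results near capacity.}
Random RS codes are now known to achieve list-decoding capacity \cite{BGM23,GZ23,AGL24}, by proofs that use the GM-MDS theorem. For list-recovery, Brakensiek, Chen, Dhar, and Zhang \cite{BCDZ26} obtain output lists of size $(\ell/(R+\eta))^{O(1+R/\eta)}$ at rate $R$ and radius $1-R-\eta$. This reaches much higher rates than Theorem~\ref{thm:main}. Their proof combines a discrete Brascamp--Lieb inequality with two transfer theorems, from subspace designs to random linear codes \cite{BCDZ25} and from random linear codes to random RS codes \cite{LMS25}. Finally, in large characteristic, capacity can be reached for arbitrary evaluation points, with output lists whose size is polynomial in $n$ \cite{BCPZZ26,Jer26}.

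\subsection{Technical Overview}

\paragraph{Few collisions.}
A set of $s$ polynomials can be chosen in at most $q^{ks}$ ways, and a random point is a collision for it with probability at most $s^2k/q$. So, over a large enough field, no such set collides in more than $2ks$ coordinates.

\paragraph{Few shared symbols.}
Say that a list symbol is shared if two of the $s$ polynomials take it. A coordinate with about $\ell$ shared symbols is likely to remain a collision when we keep only a $1/\sqrt{\ell}$ fraction of the polynomials. Applying the collision bound to this sample shows that only $O(ks\sqrt{\ell})$ symbols are shared in total.

\paragraph{Adding one polynomial at a time.}
Now insert the polynomials of an output list in random order, and track the expected number of list symbols covered per polynomial. It starts at $\eps n$ or more and ends at $\ell n/(L+1)$ or less. An exact identity expresses the loss at step $s$ through the number of shared symbols, and bounds it by $O(k\sqrt{\min\{\ell,s\}}/s)$. Summing the losses gives the theorem. This replaces the dyadic bucketing and scale-dependent sampling of \cite[Lemma~5.3]{GLSTW}. The identity itself is the familiar leave-one-out count behind the Good--Turing estimator \cite{Good53}.

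\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:collisions} carries out the first step, and Section~\ref{sec:main} carries out the other two and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$, and let $\alpha\in\F_q^n$. For $F\subseteq\cP$, a coordinate $j\in[n]$ is a \emph{collision} of $F$ if $f(\alpha_j)=g(\alpha_j)$ for two distinct $f,g\in F$. Let $\col(F)$ be the number of collisions of $F$.

\begin{definition}
The vector $\alpha$ is \emph{$t$-good} if its entries are distinct and $\col(F)\le 2k|F|$ for every $F\subseteq\cP$ with $|F|\le t$.
\end{definition}

Given lists $S_1,\dots,S_n$, a \emph{slot} is a pair $(j,a)$ with $a\in S_j$, and $f$ \emph{covers} this slot if $f(\alpha_j)=a$. Let $\cov(F)$ be the number of slots covered by at least one member of $F$, and $\rep(F)$ the number covered by at least two. In particular, $\cov(\{f\})$ is the number of $j$ with $f(\alpha_j)\in S_j$.

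\section{Counting Collisions: An Intermediate Result}\label{sec:collisions}

\begin{lemma}\label{lem:good}
A uniformly random $\alpha\in\F_q^n$ is $t$-good with probability at least $1-2n^2t^2/q$.
\end{lemma}

\begin{proof}
Put $x=n^2t^2/q$. We may assume $x\le 1/2$. Fix $F\subseteq\cP$ of size $s$, where $2\le s\le t$. There are at most $\binom{s}{2}(k-1)\le s^2k/2$ points of $\F_q$ at which two members of $F$ agree. The $\alpha_j$ are independent, so with $m=2ks$ and $\binom nm\le(en/m)^m$ we get
\[
\Pr[\col(F)\ge m]\le\binom{n}{m}\Big(\frac{s^2k}{2q}\Big)^m\le\Big(\frac{ens}{4q}\Big)^m\le\Big(\frac{nt}{q}\Big)^{2ks}.
\]
There are at most $q^{ks}$ sets of size $s$, and sets of size at most one have no collisions. Hence the collision bound fails with probability at most $\sum_{s\ge2}x^{ks}\le x^2/(1-x)\le x$. Two entries of $\alpha$ coincide with probability at most $\binom n2/q\le x$.
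\end{proof}

\section{List-Recovery of RS Codes: Proof of the Main Theorem}\label{sec:main}

Here is the detailed form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:detailed}
Let $k,n,\ell,L$ be positive integers, and let $\eps\in(0,1]$ and $\delta>0$. Suppose that
\[
L+1\ge\frac{(1+\delta)\ell}{\eps}
\qquad\text{and}\qquad
\frac kn\le\frac{\delta}{1+\delta}\cdot\frac{\eps}{24\sqrt{\ell}\,(\log(1/\eps)+1)}.
\]
Choose $\alpha\in\F_q^n$ uniformly at random. With probability at least $1-2n^2(L+1)^2/q$, the entries of $\alpha$ are distinct and the rate-$k/n$ code $\RS_k(\alpha)$ is $(1-\eps,\ell,L)$-list-recoverable.
\end{theorem}

In \cite[Theorem~5.1]{GLSTW} the same conclusion is reached with failure probability $O_{n,L}(1/q)$, under the same condition on $L$. That statement has a large unspecified constant in place of $24$, has the larger factor $\log(1/\eps)+\log\frac{1+\delta}{\delta}+1$ in place of $\log(1/\eps)+1$, and assumes $q\ge2^{c'(L+n\log L)}$ for a large constant $c'$. It therefore follows from Theorem~\ref{thm:detailed}.

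\subsection{A Combinatorial Lemma}

The following deterministic statement is proved in Section~\ref{sec:lemma-proof}.

\begin{lemma}\label{lem:comb}
Let $L\ge\ell$, let $\alpha$ be $(L+1)$-good, and let $S_1,\dots,S_n$ be lists of size at most $\ell$. Then every set $F\subseteq\cP$ of size $L+1$ satisfies
\[
\frac{1}{L+1}\sum_{f\in F}\cov(\{f\})<\frac{\ell n}{L+1}+4k\sqrt{\ell}\,\Big(2+\ln\frac{L}{\ell}\Big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:detailed}}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
Let $L'=\min\{L,\lfloor2\ell/\eps\rfloor\}$. Then $L'+1\ge\min\{1+\delta,2\}\cdot\ell/\eps$. This gives $L'\ge\ell$ and
\[
\frac{\ell n}{L'+1}\le\eps n-\frac{\delta\eps n}{2(1+\delta)}.
\]
Since $2+\ln(L'/\ell)\le2+\ln(2/\eps)\le3(\log(1/\eps)+1)$, the assumption on $k/n$ gives
\[
4k\sqrt{\ell}\,\Big(2+\ln\frac{L'}{\ell}\Big)\le\frac{\delta\eps n}{2(1+\delta)}.
\]
By Lemma~\ref{lem:good}, $\alpha$ is $(L'+1)$-good with the stated probability. For such an $\alpha$ and any lists, Lemma~\ref{lem:comb} and the two displays show that any $L'+1$ distinct codewords agree with the lists in fewer than $\eps n$ coordinates on average. So at most $L'\le L$ codewords agree with the lists in $\eps n$ or more coordinates.
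\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\eps n/(48\sqrt{\ell}(\log(1/\eps)+1))\ge1$. Apply Theorem~\ref{thm:detailed} with $\delta=1$, $L=\lfloor2\ell/\eps\rfloor$, and $k=\lfloor K\rfloor\ge K/2$. As $L+1\le3\ell/\eps$, the failure probability is at most $18(n\ell/\eps)^2/q<1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comb}}\label{sec:lemma-proof}

Fix $\alpha$, the lists, and $F$ as in the lemma. We first bound the number of slots that are covered more than once.

\begin{claim}\label{cl:rep}
If $G\subseteq F$ has size $s\ge2$, then $\rep(G)\le4ks\sqrt{\min\{\ell,s-1\}}$.
\end{claim}

\begin{proof}
Put $h=\min\{\ell,s-1\}$. Let $r_j$ be the number of slots in coordinate $j$ that are covered by at least two members of $G$, and choose two such members for each of these slots. A polynomial has only one value at $\alpha_j$, so these $r_j$ pairs are disjoint. In particular, $r_j\le\min\{\ell,s/2\}\le h$.

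Form $G'\subseteq G$ by keeping each member independently with probability $1/\sqrt h$. The $r_j$ pairs lie in $G'$ independently, each with probability $1/h$. By inclusion--exclusion, $j$ is a collision of $G'$ with probability at least
\[
\frac{r_j}{h}-\binom{r_j}{2}\frac{1}{h^2}\ge\frac{r_j}{2h}.
\]
Summing over $j$, and using that $\alpha$ is $(L+1)$-good, we obtain
\[
\frac{\rep(G)}{2h}\le\ex[\col(G')]\le2k\,\ex[|G'|]=\frac{2ks}{\sqrt h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
For $1\le s\le L+1$, let $A_s$ be the average of $\cov(G)/s$ over all $s$-element subsets $G\subseteq F$. Then $A_1$ is the quantity we must bound, and $A_{L+1}\le\ell n/(L+1)$ because there are at most $\ell n$ slots.

Let $|G|=s\ge2$, and consider the $s$ ways of deleting one member of $G$. A slot covered by exactly one member stays covered in $s-1$ of them, and a slot covered by two or more stays covered in all $s$. Thus
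\[
\sum_{f\in G}\cov(G\setminus\{f\})=(s-1)\cov(G)+\rep(G).
\]
Divide by $s(s-1)$ and average over $G$. Deleting a uniformly random member from a uniformly random $s$-subset leaves a uniformly random $(s-1)$-subset, so the left side becomes $A_{s-1}$. By Claim~\ref{cl:rep},
\[
A_{s-1}\le A_s+\frac{4k\sqrt{\min\{\ell,s-1\}}}{s-1}.
\]
Summing over $s=2,\dots,L+1$ gives
\[
A_1-A_{L+1}\le4k\Bigg(\sum_{i=1}^{\ell}\frac{1}{\sqrt i}+\sqrt{\ell}\sum_{i=\ell+1}^{L}\frac1i\Bigg)<4k\sqrt{\ell}\,\Big(2+\ln\frac L\ell\Big).\qedhere
\]
\end{proof}

\section{Future Directions and Open Questions}

\paragraph{Can counting go beyond $1/\sqrt{\ell}$?}
The square root enters only through Claim~\ref{cl:rep}, and our argument never uses that $\cP$ is a vector space. Is there a comparably short proof that exploits linearity and reaches the rates of \cite{BCDZ26}?

\paragraph{Explicit evaluation points?}
Lemma~\ref{lem:comb} applies to every good vector. An efficient construction of $t$-good vectors over fields of size $\mathrm{poly}(n,t)$ would therefore make Theorem~\ref{thm:main} explicit, with a polynomial field size. See \cite{CGG26} for a deterministic construction in the case $\ell=1$ over much larger fields.

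{\small
\begin{thebibliography}{BCPZZ26}

\bibitem[AGL24]{AGL24}
O.~Alrabiah, V.~Guruswami, and R.~Li.
Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields.
In \emph{STOC}, 2024.

\bibitem[BCDZ25]{BCDZ25}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang.
From random to explicit via subspace designs with applications to local properties and matroids.
arXiv:2510.13777.

\bibitem[BCDZ26]{BCDZ26}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang.
Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities.
In \emph{STOC}, 2026. arXiv:2510.13775.

\bibitem[BCPZZ26]{BCPZZ26}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng.
Algorithmic list decoding of Reed--Solomon codes up to capacity.
arXiv:2609.08005.

\bibitem[BGM23]{BGM23}
J.~Brakensiek, S.~Gopi, and V.~Makam.
Generic Reed--Solomon codes achieve list-decoding capacity.
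In \emph{STOC}, 2023.

\bibitem[CGG$^+$26]{CGG26}
A.~Chatterjee, S.~Ghosh, Z.~Guo, R.~Gurjar, R.~Raj, and Z.~Zhang.
Deterministic constructions of Reed--Solomon codes beyond the Johnson bound.
arXiv:2610.31922.

\bibitem[FKS22]{FKS22}
A.~Ferber, M.~Kwan, and L.~Sauermann.
List-decodability with large radius for Reed--Solomon codes.
\emph{IEEE Trans. Inform. Theory}, 2022. arXiv:2012.10584.

\bibitem[GLS$^+$24]{GLSTW}
Z.~Guo, R.~Li, C.~Shangguan, I.~Tamo, and M.~Wootters.
Improved list-decodability and list-recoverability of Reed--Solomon codes via tree packings.
\emph{SIAM J. Comput.}, 2024. Statement numbers follow arXiv:2011.04453.

\bibitem[Goo53]{Good53}
I.~J. Good.
The population frequencies of species and the estimation of population parameters.
\emph{Biometrika}, 40:237--264, 1953.

\bibitem[GR06]{GR06}
V.~Guruswami and A.~Rudra.
Limits to list decoding Reed--Solomon codes.
\emph{IEEE Trans. Inform. Theory}, 2006.

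\bibitem[GS01]{GS01}
V.~Guruswami and M.~Sudan.
Extensions to the Johnson bound.
Manuscript, 2001.

\bibitem[GST23]{GST23}
E.~Goldberg, C.~Shangguan, and I.~Tamo.
List-decoding and list-recovery of Reed--Solomon codes beyond the Johnson radius for every rate.
\emph{IEEE Trans. Inform. Theory}, 2023. arXiv:2105.14754.

\bibitem[GZ23]{GZ23}
Z.~Guo and Z.~Zhang.
Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets.
In \emph{FOCS}, 2023. arXiv:2304.01403.

\bibitem[Jer26]{Jer26}
F.~G. Jeronimo.
Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes.
arXiv:2609.05870.

\bibitem[LMS25]{LMS25}
M.~Levi, J.~Mosheiff, and N.~Shagrithaya.
Random Reed--Solomon codes and random linear codes are locally equivalent.
arXiv:2406.02238.

\bibitem[LP20]{LP20}
B.~Lund and A.~Potukuchi.
On the list recoverability of randomly punctured codes.
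In \emph{APPROX/RANDOM}, LIPIcs 176, 30:1--30:11, 2020. arXiv:2005.02478.

\bibitem[ST20]{ST20}
C.~Shangguan and I.~Tamo.
Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius.
In \emph{STOC}, 2020.

\end{thebibliography}
}

\end{document}
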